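\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\E}{E}

\begin{document}
\title{Approximate Capacity of the $K$-User Erasure\\ Broadcast Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user erasure broadcast channel (erasure BC) in which the transmitter learns each erasure pattern after the slot has ended (delayed CSIT). Its capacity region is known for $K\le 3$ and in special cases, and the general guarantee has been the factor $K$ of time sharing. We give two results: 1) for independent erasures, the capacity region to within a factor $5/2$, for every $K$ and all erasure probabilities, and 2) for arbitrarily correlated erasures, the capacity region to within a factor $O(\log K)$. The converse applies an entropy-ratio inequality along a chain of receiver sets whose reception probabilities grow geometrically. For achievability, we show that each retransmission round of a queue-based strategy meets a ratio bound for its own ordering of the receivers, and that one ordering captures a constant fraction of all rounds together. The factor $5/2$ also holds for the degrees of freedom region of the $K$-user MIMO BC with delayed CSIT, arbitrary numbers of receive antennas and enough transmit antennas. We further show that, under correlated erasures, the logarithmic gap cannot be removed by the packet evolution inner bound.
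\end{abstract}

\section{Introduction}
A transmitter that serves several receivers usually learns the state of the channel only after it has transmitted. Such delayed channel state information at the transmitter (CSIT) reveals what each receiver has overheard, so later transmissions can serve many receivers at once. For the multiple-antenna broadcast channel (BC) with $K$ single-antenna receivers, this raises the degrees of freedom (DoF) from $1$ to $K/H_K$, where $H_K=1+\frac12+\dots+\frac1K$~\cite{MAT}.

In this work we consider the erasure BC, the basic model of a packet downlink with acknowledgments. Its capacity region with delayed CSIT was found for two receivers in~\cite{GT}. For $K$ receivers, Wang~\cite{Wang} and Gatzianas, Georgiadis and Tassiulas~\cite{GGT} derived an outer bound with one inequality for each ordering of the receivers, which we call the \emph{permutation bound}. They showed that it is achievable for $K=3$, for symmetric channels, and for independent erasures when the rates are one-sidedly fair. Wang also gave a general inner bound based on \emph{packet evolution}, and found it numerically close to the outer bound. Policies that use only XOR operations are studied in~\cite{AGGT}.

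However, these results do not say how far the capacity region can be from the permutation bound when there are many receivers with unequal channels and unequal demands. To our knowledge, no general guarantee better than the factor $K$ of time sharing has been proved. The same is true of the $K$-user MIMO BC with unequal numbers of receive antennas, whose outer bound~\cite{VV} has the same form.

In this paper, we answer this question for independent erasures: the capacity region is within a factor $5/2$ of the permutation bound, whatever the number of receivers. For arbitrary correlation among the erasures we obtain a factor $O(\log K)$. These are approximations, and we do not determine the exact region for $K\ge4$.

Our approach resembles the method of Kao and Avestimehr for the MIMO X-channel~\cite{KA}, which builds on~\cite{LAS}. There, a rank-ratio inequality limits how much more one receiver can learn than another, and the same ratios fix the lengths of the transmission phases. With $K$ receivers there is one chain of ratios for each of the $K!$ orderings, and different stages of a transmission are limited by different orderings. We handle this with a single quantity $\Psi$, which takes the most demanding set of receivers at every scale of reception probability. Our core lemma shows that some fixed ordering recovers $2/5$ of $\Psi$.

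We then show that time $\Psi$ suffices under independent erasures. The strategy uses the queues of~\cite{GGT}, and the new step is its analysis. We split the transmissions according to how many times a packet has already been sent, and evaluate each such round exactly. For correlated erasures we first assign every received packet to one receiver, which restores the product structure needed for this evaluation.

Finally, we identify a loss caused by correlation. On a channel built from the points and lines of a finite plane, packet evolution falls short of the permutation bound by a factor $\Omega(\log K)$.

Section~\ref{sec:main} gives the model, the main results and the core lemma. Section~\ref{sec:conv} proves the converse. Section~\ref{sec:scheme} presents the strategy and its extension to the MIMO BC. Section~\ref{sec:loss} treats the loss due to correlation, Section~\ref{sec:corr} proves the result for correlated erasures, and Section~\ref{sec:end} concludes. Two supporting proofs are in the Appendix. We write $[K]=\{1,\dots,K\}$, $R(B)=\sum_{k\in B}R_k$, and $T\setminus k$ for $T\setminus\{k\}$.

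\section{Problem Statement and Main Results}\label{sec:main}
In slot $t$ the transmitter sends a packet $X[t]$ from an alphabet of size $q\ge2$. The receivers in a random set $S[t]\subseteq[K]$ obtain the packet, and the others observe an erasure. The sets $S[t]$ are i.i.d.\ copies of a set $S$ and are independent of the messages. For $B\subseteq[K]$ let
\[
p(B)=\Pr(S\cap B\neq\emptyset),\qquad p_k=p(\{k\})>0 .
\]
The erasures are \emph{independent} if the events $\{k\in S\}$ are mutually independent.

Receiver $k$ wants a message $W_k$ that is uniform on a set of size $\lceil q^{nR_k}\rceil$, and the messages are independent. The packet $X[t]$ is any function of the messages and of $S^{t-1}=(S[1],\dots,S[t-1])$. As in the public feedback model of~\cite{GGT}, receivers know $S^n$ when they decode. Entropies are in base $q$.

\begin{definition}
The capacity region $\mathcal C$ is the closure of the set of rate vectors $R$ for which the average error probability can be made to vanish as $n\to\infty$. The \emph{delivery time} of $R$ is $D(R)=\inf\{s>0: R/s\in\mathcal C\}$.
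\end{definition}

Thus $\mathcal C=\{R:D(R)\le1\}$. The function $D$ is homogeneous, and it is subadditive by time sharing.

For an ordering $\pi$ of $[K]$, let $B_k^\pi$ consist of $k$ and its predecessors. Define
\begin{equation}\label{eq:Phi}
\Phi_\pi=\sum_{k}\frac{R_k}{p(B_k^\pi)},\qquad \Phi=\max_\pi\Phi_\pi .
\end{equation}
The permutation bound is the region $\mathcal P=\{R:\Phi\le1\}$. We also define
\begin{equation}\label{eq:Psi}
V(u)=\max\{R(B):p(B)\le u\},\qquad \Psi=\int_0^\infty \frac{V(u)}{u^2}\,du .
\end{equation}
The integral is finite, since $V$ is bounded and vanishes below $p_{\min}=\min_kp_k$. Let $R_{\max}=\max_kR_k$, and define $R_{\min}$ and $p_{\max}$ likewise.

\begin{theorem}\label{thm:ind}
For independent erasures with $0<p_k<1$, every $K$ and every $R$,
\begin{equation}\label{eq:ind}
\Phi\le D(R)\le\Psi\le\min\Big\{\tfrac52\,\Phi,\ \Phi+\frac{R_{\max}}{p_{\min}}\Big\}.
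\end{equation}
In particular, $\frac25\mathcal P\subseteq\mathcal C\subseteq\mathcal P$.
\end{theorem}

The last inequality in (\ref{eq:ind}) comes from the following lemma, proved in Section~\ref{sec:core}.

\begin{lemma}[One Ordering for All Scales]\label{lem:core}
Let $p$ be a nondecreasing set function with $p(\emptyset)=0$, $p(\{k\})>0$ and $p(A\cup B)\le p(A)+p(B)$. Then $\Phi\le\Psi\le\frac52\Phi$. If $p$ arises from independent erasures with $0<p_k<1$, then also $\Psi\le\Phi+R_{\max}/p_{\min}$.
\end{lemma}

\begin{remark}
Since $p(B)\le|B|p_{\max}$, we have $\Phi\ge H_KR_{\min}/p_{\max}$. If the ratios $R_{\max}/R_{\min}$ and $p_{\max}/p_{\min}$ stay bounded, Theorem~\ref{thm:ind} therefore gives $D(R)=(1+O(1/\log K))\Phi$. The permutation bound is then asymptotically exact, with no fairness condition on the rates.
\end{remark}

Our second result places no condition on the law of $S$.

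\begin{theorem}\label{thm:corr}
For every joint law of the erasures, every $K\ge2$ and every $R$,
\begin{equation}
\Phi\le D(R)\le(3+6\ln K)\,\Psi\le(8+15\ln K)\,\Phi .
\end{equation}
\end{theorem}

\section{Converse}\label{sec:conv}
We first obtain $D(R)\ge\Phi$ from a ratio inequality. This bound is due to~\cite{Wang,GGT}, and we include the short derivation for completeness. Lemma~\ref{lem:core} then converts it into $D(R)\ge\frac25\Psi$, which is the form that our strategy can match.

Let $Y_B^n$ denote the outputs of the receivers in $B$, and let $W_A=(W_k)_{k\in A}$. The next lemma is the erasure counterpart of the broadcast rank-ratio inequality in~\cite{KA}; see also the entropy leakage lemma of~\cite{VMA}. Its proof is in Appendix~\ref{app:ratio}.

\begin{lemma}\label{lem:ratio}
For every code, every $A\subseteq[K]$ and all nonempty $B\subseteq B'\subseteq[K]$,
\[
\frac{H(Y_{B'}^n\mid W_A,S^n)}{p(B')}\le\frac{H(Y_{B}^n\mid W_A,S^n)}{p(B)}\le n .
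\]
\end{lemma}

Fix an ordering and relabel the receivers so that $B_k^\pi=[k]$. Put
\[
h_k=\frac{H(Y_{[k]}^n\mid W_{[k-1]},S^n)}{n\,p([k])},\qquad h_{K+1}=0 .
\]
For a sequence of codes with vanishing error probability,
\[
nR_k-o(n)\stackrel{(a)}{\le} I(W_k;Y_{[k]}^n\mid W_{[k-1]},S^n)\stackrel{(b)}{\le} n\,p([k])\,(h_k-h_{k+1}).
\]
Step (a) is Fano's inequality. Step (b) applies Lemma~\ref{lem:ratio} with $A=B=[k]$ and $B'=[k+1]$; for $k=K$ it only uses that entropy is nonnegative. Dividing by $np([k])$ and summing gives $\Phi_\pi\le h_1+o(1)\le1+o(1)$. Hence $D(R)\ge\Phi$ for every law of $S$.

\subsection{Proof of Lemma~\ref{lem:core}}\label{sec:core}
For an ordering $\pi$, let $V_\pi(u)$ be the total rate of the receivers $k$ with $p(B_k^\pi)\le u$. These receivers form a prefix of $\pi$, so
\begin{equation}\label{eq:layer}
V_\pi(u)\le V(u),\qquad \Phi_\pi=\int_0^\infty\frac{V_\pi(u)}{u^2}\,du .
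\end{equation}
This proves $\Phi\le\Psi$.

\subsubsection*{Multiplicative bound}
The sets attaining $V(u)$ for different $u$ need not be nested. We concatenate them at geometric scales with a random offset, a device familiar from the minimum latency problem~\cite{GK}.

Fix $\xi\in[0,1)$ and put $u_i=3^{i+\xi}$ for $i\in\mathbb Z$. Let $A_i$ attain $V(u_i)$, with $A_i=[K]$ whenever $u_i\ge p([K])$. For small $i$ the set $A_i$ is empty. Let $\pi$ list the receivers by the first index $i$ at which they belong to $A_i$.

The set $C_i=\bigcup_{l\le i}A_l$ is a prefix of $\pi$. It satisfies $R(C_i)\ge V(u_i)$, and subadditivity gives $p(C_i)\le\sum_{l\le i}u_l=\frac32u_i$. Hence $V_\pi(u)\ge V(u_i)$ for $u\ge\frac32u_i$. By (\ref{eq:layer}),
\[
\Phi\ge\sum_{i}V(u_i)\int_{3u_i/2}^{9u_i/2}\frac{du}{u^2}=\frac49\sum_i\frac{V(u_i)}{u_i}.
\]
Averaging over $\xi$ yields
\[
\Phi\ge\frac49\int_{-\infty}^{\infty}V(3^s)\,3^{-s}\,ds=\frac{4}{9\ln3}\,\Psi\ge\frac25\,\Psi .
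\]

\subsubsection*{Additive bound}
For independent erasures put $\lambda_k=-\ln(1-p_k)$. For $u<1$, the condition $p(B)\le u$ is the knapsack constraint $\sum_{k\in B}\lambda_k\le-\ln(1-u)$. Let $\pi$ sort the receivers by decreasing $R_k/\lambda_k$. The fractional knapsack optimum consists of the longest prefix of $\pi$ that fits and a fraction of at most one more receiver. Therefore $V(u)\le V_\pi(u)+R_{\max}$. The two functions agree for $u<p_{\min}$ and for $u\ge1$, so (\ref{eq:layer}) gives $\Psi-\Phi_\pi\le R_{\max}/p_{\min}$.\hfill$\blacksquare$

\section{Transmission Strategy}\label{sec:scheme}
Section~\ref{sec:desc} describes the strategy for an arbitrary law of $S$. Section~\ref{sec:ach} shows that it needs time at most $\Psi$ under independent erasures. Section~\ref{sec:mimo} carries the argument over to the MIMO BC.

\subsection{General Description}\label{sec:desc}
There is one phase and one queue $Q_T$ for each nonempty $T\subseteq[K]$. The phases are run in order of nondecreasing $|T|$. The queue $Q_{\{k\}}$ holds $W_k$, and the other queues start empty.

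In each slot $t$ of Phase $T$, the transmitter sends a random function of the contents of $Q_T$. If a receiver outside $T$ overhears the packet, the transmitter appends it to $Q_{T\cup S[t]}$. Every receiver $k\in T$ could compute $Q_T$ from its own message and its own outputs, so Phase $T$ causes it no interference.

To set the phase lengths, consider a packet that is sent repeatedly. Let $U_m=S[1]\cup\dots\cup S[m]$ be the set of receivers that have it after $m$ attempts, with $U_0=\emptyset$. For $U\ne[K]$ define
\begin{equation}\label{eq:x}
\mu(U)=\sum_{m\ge0}\Pr(U_m=U),\qquad x_T=\max_{k\in T}R_k\,\mu(T\setminus k).
\end{equation}
The sum is finite because every $p_k$ is positive. Phase $T$ lasts about $nx_T$ slots.

\begin{lemma}\label{lem:queue}
For every law of $S$, $\ D(R)\le\sum_{T\neq\emptyset}x_T$.
\end{lemma}

The queues and this rate region go back to the algorithm $\mathtt{CODE1}_{pub}$ of~\cite{GGT}. Appendix~\ref{app:queue} gives a short proof that holds for every alphabet.

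\begin{example*}[Two receivers]
Put $p_{12}=p(\{1,2\})$. Then $x_{\{k\}}=R_k/p_{12}$ and $x_{\{1,2\}}=\max_kR_k(1/p_k-1/p_{12})$. The three phases have total length $\Phi$, which recovers~\cite{GT}. As in the three-phase strategy of~\cite{KA}, the last phase delivers what the first two left at the wrong receiver.
\end{example*}

For larger $K$, the maximum in (\ref{eq:x}) may be attained by different receivers in overlapping sets $T$, with no ordering consistent with all of the choices. This is what makes $\sum_Tx_T$ hard to compare with $\Phi$.

\subsection{Proof of Achievability of (\ref{eq:ind})}\label{sec:ach}
A consistent ordering does exist when $\mu$ is replaced by a product measure. Similar sums appear in decentralized coded caching~\cite{MN}. For $a\in[0,1)^K$ let
\[
\mu_a(U)=\prod_{j\in U}(1-a_j)\prod_{j\notin U}a_j .
\]

\begin{lemma}\label{lem:prod}
Let $\pi$ sort the receivers by decreasing $R_ka_k/(1-a_k)$. Then
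\[
\sum_{T\ne\emptyset}\max_{k\in T}R_k\,\mu_a(T\setminus k)=\sum_kR_k\prod_{j\in B_k^\pi}a_j .
\]
\end{lemma}
\begin{IEEEproof}
For $k\in T$ we have $\mu_a(T\setminus k)=\mu_a(T)\,a_k/(1-a_k)$. So the maximum over $T$ is attained by the member of $T$ that comes first in $\pi$. As $T$ ranges over the sets with first member $k$, the set $T\setminus k$ ranges over all sets disjoint from $B_k^\pi$. Their total measure is $\prod_{j\in B_k^\pi}a_j$.
\end{IEEEproof}

Under independent erasures and for $m\ge1$, the law of $U_m$ is $\mu_a$ with $a_j=(1-p_j)^m$. Let $\pi_m$ be the ordering that Lemma~\ref{lem:prod} assigns to this round. It can change with $m$. For instance, if $p_1=0.1$, $p_2=0.5$ and $R_2=12R_1$, then Receiver~2 comes first in round~1 and Receiver~1 comes first in round~2. We now have
\begin{align*}
\sum_Tx_T&\stackrel{(a)}{\le}\sum_{m\ge0}\sum_T\max_{k\in T}R_k\Pr(U_m=T\setminus k)\\
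&\stackrel{(b)}{=}R([K])+\sum_{m\ge1}\sum_kR_k\big(1-p(B_k^{\pi_m})\big)^m\\
&\stackrel{(c)}{=}R([K])+\sum_{m\ge1}\int_0^1m(1-u)^{m-1}V_{\pi_m}(u)\,du\\
&\stackrel{(d)}{\le}R([K])+\int_0^1\frac{V(u)}{u^2}\,du\ \stackrel{(e)}{=}\ \Psi .
\end{align*}
Step (a) bounds a maximum of sums by the sum of the maxima. In step (b), the term $m=0$ involves only singletons, and the other terms are given by Lemma~\ref{lem:prod}. Step (c) uses $(1-s)^m=\int_s^1m(1-u)^{m-1}du$. Step (d) uses $V_{\pi_m}\le V$ and $\sum_{m\ge1}m(1-u)^{m-1}=u^{-2}$. Step (e) holds because $V(u)=R([K])$ for $u\ge1$.

Lemma~\ref{lem:queue} gives $D(R)\le\Psi$. Together with Section~\ref{sec:conv}, this proves Theorem~\ref{thm:ind}.\hfill$\blacksquare$

\subsection{The MIMO Broadcast Channel}\label{sec:mimo}
Consider a Gaussian BC with $M$ transmit antennas and $N_k$ antennas at Receiver $k$, where $M\ge\sum_kN_k$. The channel coefficients are i.i.d.\ with a continuous density. They are known to all receivers, and to the transmitter with unit delay. Put $p(B)=\sum_{k\in B}N_k$, and define $\Phi$ and $\Psi$ by (\ref{eq:Phi}) and (\ref{eq:Psi}) with a DoF vector $d$ in place of $R$.

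Vaze and Varanasi~\cite{VV} showed that every achievable $d$ satisfies $\Phi\le1$. This bound is tight for two receivers~\cite{VV} and for single-antenna receivers~\cite{MAT}. As in~\cite{KA}, a linear strategy is successful if, ignoring noise, every receiver can almost surely solve for its symbols.

\begin{theorem}\label{thm:mimo}
Every $d$ with $\Psi\le1$ lies in the linear DoF region. Hence, for all $K$ and all $N_1,\dots,N_K$, the DoF region contains $\frac25$ of the outer bound of~\cite{VV}.
\end{theorem}
\begin{IEEEproof}
Let $a_j(\tau)=e^{-\tau N_j}$ and $\mu(U)=\int_0^\infty\mu_{a(\tau)}(U)\,d\tau$ for $U\ne[K]$. This is the mean time spent at $U$ by a set that starts empty and that receiver $j$ joins at rate $N_j$. Equating the mean numbers of entries and exits gives
\begin{equation}\label{eq:bal}
\mu(\emptyset)\,p([K])=1,\qquad \mu(U)\,p(U^c)=\sum_{j\in U}\mu(U\setminus j)N_j\quad(\emptyset\ne U\ne[K]).
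\end{equation}
Put $x_T=\max_{k\in T}d_k\mu(T\setminus k)$. Lemma~\ref{lem:prod} supplies an ordering $\pi_\tau$ for each $\tau$, and
\[
\sum_Tx_T\le\int_0^\infty\sum_kd_ke^{-\tau p(B_k^{\pi_\tau})}d\tau
\le\int_0^\infty\!\!\int_0^\infty\tau e^{-\tau u}V(u)\,du\,d\tau=\Psi .
\]

By closure we may take $d$ rational. The numbers $\mu(U)$ are rational by (\ref{eq:bal}), so we can choose $n$ to make all counts below integers. The queue $Q_{\{k\}}$ holds $nd_k$ symbols, and Phase $T$ lasts $nx_T$ slots. In slot $t$ of this phase the transmitter sends $P_tQ_T$, where $P_t$ is a fixed matrix. For each $j\notin T$, it appends the $N_j$ noiseless outputs of Receiver $j$ to $Q_{T\cup j}$.

Fix $k$. Any entry that passes from a phase without $k$ into a queue $Q_T$ with $k\in T$ is an output of Receiver $k$. Receiver $k$ subtracts the contribution of these entries from its outputs in the phases $T\ni k$. What remains is a linear system in its own symbols, whose matrix is polynomial in the precoders and the channel coefficients. It suffices to find one choice of precoders for which this matrix almost surely has full column rank. Generic precoders then work for all $k$ at once.

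Call the symbols of $Q_{\{k\}}$ \emph{pending}. In each Phase $T\ni k$, use only $nd_k\mu(T\setminus k)$ slots. In each of them send $p(T^c\cup k)$ pending entries of $Q_T$ on separate antennas, and declare the resulting new queue entries pending. By (\ref{eq:bal}) with $U=T\setminus k$, every pending entry of $Q_T$ is sent exactly once.

Receiver $k$ now decodes by downward induction on $|T|$. Having recovered the pending entries of the larger queues, it knows the outputs of all receivers in $T^c\cup k$ in each of these slots. They form a square system that is almost surely invertible. So it recovers the pending entries of $Q_T$, and finally its own symbols.

The second statement follows from Lemma~\ref{lem:core}.
\end{IEEEproof}

\section{Loss of Packet Evolution due to Correlated Erasures}\label{sec:loss}
It is natural to ask whether a finer use of the queues would give a constant factor for correlated erasures too. Packet evolution~\cite{Wang} offers such freedom, since a packet known to a set $A$ may be sent in a phase that needs it to be known only to a subset $U\subseteq A$. We show that a logarithmic gap remains.

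The inner bound of~\cite[Prop.~3]{Wang} is a linear program in nonnegative variables $x_T$ and $w_{k;A\to U}$, where $U\subseteq A\subseteq[K]\setminus k$. In this section $x_T$ denotes these variables. In our notation, the constraints of the program include
\begin{gather}
\sum_Tx_T\le1,\qquad \sum_Aw_{k;A\to T\setminus k}\le x_T\quad(k\in T),\label{eq:pe1}\\
\Pr(S\not\subseteq A)\sum_Uw_{k;A\to U}\ \ge\ R_k\mathbf 1\{A=\emptyset\}+\sum_{A',U'}w_{k;A'\to U'}\Pr(U'\cup S=A,\ S\not\subseteq A'),\label{eq:pe2}
\end{gather}
where (\ref{eq:pe2}) holds for every $k$ and every $A\subseteq[K]\setminus k$. We use no other constraint.

\begin{theorem}\label{thm:pe}
For every prime $r$ there is an erasure BC with $K=r^3$ receivers for which $\mathcal P$ contains a point of sum rate $1/7$, while (\ref{eq:pe1}) and (\ref{eq:pe2}) imply $\sum_kR_k\le6/\ln K$.
\end{theorem}
\begin{IEEEproof}
Consider the incidence graph of the points and the nonvertical lines of $\mathbb F_r^2$. It has $2r^2$ vertices, is $r$-regular, has $r^3$ edges, and contains no $4$-cycle. The receivers are the edges. In each slot a vertex is drawn uniformly, and $S$ is the set of edges at that vertex.

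\emph{The permutation bound.} Let every rate be $1/(7K)$. A set $B$ with $p(B)\le u$ spans at most $2r^2u$ vertices. A graph on $j$ vertices without $4$-cycles has at most $\frac j4(1+\sqrt{4j-3})\le j^{3/2}$ edges~\cite{Reiman}. Hence $V(u)\le(2u)^{3/2}/7$ for $u\le1$, and $V(u)=1/7$ for $u\ge1$. It follows that $\Phi\le\Psi\le(4\sqrt2+1)/7<1$.

\emph{A potential inequality.} Let $\varphi_k\ge0$ be a nonincreasing function on the subsets of $[K]$ that vanishes on sets containing $k$. Put $c_k(U)=\E[\varphi_k(U)-\varphi_k(U\cup S)]$. Multiplying (\ref{eq:pe2}) by $\varphi_k(A)$ and summing over $A$ gives
\begin{align*}
R_k\varphi_k(\emptyset)&\le\sum_{A,U}w_{k;A\to U}\E\big[(\varphi_k(A)-\varphi_k(U\cup S))\mathbf 1\{S\not\subseteq A\}\big]\\
&\le\sum_{A,U}w_{k;A\to U}\,c_k(U).
\end{align*}
The second step uses $\varphi_k(A)\le\varphi_k(U)$ and $\varphi_k(U\cup S)\le\varphi_k(U)$. Summing over $k$ and applying (\ref{eq:pe1}), we obtain
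\begin{equation}\label{eq:pot}
\sum_kR_k\varphi_k(\emptyset)\le\max_T\sum_{k\in T}c_k(T\setminus k).
\end{equation}

\emph{Choice of potential.} For an edge $k$, let $Z_k$ be the set of the $2r$ vertices that are adjacent to an endpoint of $k$. This set includes both endpoints. Let $\kappa_k(U)$ be the least number of vertices outside $Z_k$ that cover all edges of $U$, or $\infty$ if there is no such cover. It is nondecreasing in $U$, and it is infinite if $U$ contains $k$ or an edge adjacent to $k$. Put
\[
\varphi_k(U)=\sum_{\kappa_k(U)<i\le r}\frac1i,\qquad\text{so that}\quad \varphi_k(\emptyset)=H_r .
\]
Write $\kappa=\kappa_k(U)$. If $\kappa=\infty$, then $c_k(U)=0$. Otherwise, a drawn vertex outside $Z_k$ raises $\kappa$ by at most one, so $\varphi_k$ drops by at most $1/(\kappa+1)$. The vertex falls in $Z_k$ with probability $1/r$, and then the drop is at most $\varphi_k(U)\le r/(\kappa+1)$. Hence $c_k(U)\le2/(\kappa+1)$.

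Given $T$, let $T_0$ be the set of $k\in T$ with $\kappa_k(T\setminus k)<\infty$. No two edges of $T_0$ are adjacent, so covering $T_0\setminus k$ takes $|T_0|-1$ vertices. Thus $c_k(T\setminus k)\le2/|T_0|$ for $k\in T_0$, and the right side of (\ref{eq:pot}) is at most $2$. Therefore $\sum_kR_k\le2/H_r\le6/\ln K$.
\end{IEEEproof}

On these channels the two bounds of~\cite{Wang} are thus a factor $\Omega(\log K)$ apart. Improving the order in Theorem~\ref{thm:corr} would require a different kind of code.

\section{Proof of Theorem~\ref{thm:corr}}\label{sec:corr}
The lower bound was proved in Section~\ref{sec:conv}, and the last inequality follows from Lemma~\ref{lem:core}. It remains to show $D(R)\le(3+6\ln K)\Psi$. We first bound the time for a group of receivers with comparable rates, and then time share among such groups. Receivers of rate zero are ignored.

\subsection{One Group of Receivers}
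For a nonempty set $J$ of receivers, let $R_J$ be the vector $R$ with all entries outside $J$ set to zero, and let
\[
\rho(J)=\max_{\emptyset\ne B\subseteq J}\frac{R(B)}{p(B)} .
\]

\begin{lemma}\label{lem:group}
Label the members of $J$ as $1,\dots,L$ so that $R_1\le\dots\le R_L$. Then
\[
D(R_J)\le\rho(J)\sum_{k=1}^L\frac{R_k}{R_1+\dots+R_k}\le\rho(J)\Big(1+\ln\frac{R(J)}{R_1}\Big).
\]
\end{lemma}
\begin{IEEEproof}
Put $\rho=\rho(J)$ and $\nu_k=R_k/\rho$. For every $B\subseteq J$ we have $\sum_{k\in B}\nu_k\le\Pr(S\cap B\ne\emptyset)$. This is Hall's condition for a transportation problem in which each value of $S$ supplies its probability to its members in $J$. Hence there is a randomized rule that assigns each slot to at most one member of $S\cap J$, and assigns it to $k$ with probability exactly $\nu_k$.

Let every receiver discard the packets that are not assigned to it. The randomness of the rule is shared, and can be fixed afterwards by averaging. We obtain an erasure BC with delayed CSIT whose reception set is $\{k\}$ with probability $\nu_k$, and is empty otherwise. We apply Lemma~\ref{lem:queue} to this channel.

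To compute its function $\mu$, let the attempts occur at the points of a Poisson process of rate one. The gaps have mean one and are independent of the reception sets, so $\mu(U)$ is the mean time spent at $U$. The receivers now hear the packet according to independent Poisson processes of rates $\nu_j$. Therefore $\mu(U)=\int_0^\infty\mu_{a(\tau)}(U)\,d\tau$ with $a_j(\tau)=e^{-\tau\nu_j}$.

The index in Lemma~\ref{lem:prod} equals $\rho\nu_k/(e^{\tau\nu_k}-1)$, which decreases in $\nu_k$. So the ordering $1,\dots,L$ applies for every $\tau$, and
\[
\sum_Tx_T\le\int_0^\infty\sum_kR_ke^{-\tau(\nu_1+\dots+\nu_k)}d\tau=\rho\sum_k\frac{R_k}{R_1+\dots+R_k}.
\]
The first term of the last sum is $1$. For $k\ge2$, its $k$-th term is at most $\ln\frac{R_1+\dots+R_k}{R_1+\dots+R_{k-1}}$, and these logarithms telescope.
\end{IEEEproof}

\begin{remark}
With instantaneous CSIT the delivery time is $\rho([K])$: the cut-set bound gives the converse, and the assignment rule above achieves it. For equal rates, Lemma~\ref{lem:group} thus shows that the delay costs at most a factor $H_K$ on any erasure BC. When $S$ is a uniformly random singleton we have $\Phi=H_K\,\rho([K])$, so $H_K$ is the exact worst case.
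\end{remark}

\subsection{Time Sharing Among Groups}
Let $J_i=\{k:K^{-i-1}<R_k\le K^{-i}\}$ for $i\in\mathbb Z$, and consider only the nonempty groups. Within a group, the total rate is at most $K^2$ times the smallest rate. Subadditivity of $D$ and Lemma~\ref{lem:group} give
\begin{equation}\label{eq:groups}
D(R)\le(1+2\ln K)\sum_i\rho(J_i).
\end{equation}
Let $B_i\subseteq J_i$ attain $\rho(J_i)$. Since $1/p(B_i)=\int_{p(B_i)}^\infty u^{-2}du$,
\begin{equation}\label{eq:rhos}
\sum_i\rho(J_i)=\int_0^\infty\frac1{u^2}\sum_{i:\,p(B_i)\le u}R(B_i)\,du .
\end{equation}
Fix $u$, and let $i$ be the smallest index in the inner sum, if there is one. The terms with indices $i$ and $i+1$ are each at most $V(u)$. All later terms together involve at most $K$ receivers, each of rate at most $K^{-i-2}$. Their sum is therefore at most $K^{-i-1}<R(B_i)\le V(u)$.

So the inner sum is at most $3V(u)$, and (\ref{eq:rhos}) is at most $3\Psi$. Substituting this in (\ref{eq:groups}) completes the proof.\hfill$\blacksquare$

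\section{Summary}\label{sec:end}
We characterized the capacity region of the $K$-user erasure BC with delayed CSIT to within a factor $5/2$ for independent erasures, and to within $O(\log K)$ for arbitrary erasures. The factor $5/2$ also holds for the DoF region of the MIMO BC with enough transmit antennas. The main step was to show that one chain of ratio inequalities accounts for a constant fraction of all retransmission rounds, although each round has its own worst ordering. We do not claim that $5/2$ is the best constant. For correlated erasures we showed that packet evolution has a logarithmic gap to the permutation bound. Whether the capacity region itself has such a gap remains open.

\appendix
\subsection{Proof of Lemma~\ref{lem:ratio}}\label{app:ratio}
The messages and $S^{t-1}$ determine $X[t]$ and all earlier outputs, and they are independent of $(S[t],\dots,S[n])$. Given the states, the outputs of $B$ in slot $t$ reveal $X[t]$ if $S[t]\cap B\ne\emptyset$, and reveal nothing otherwise. The chain rule therefore gives
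\[
H(Y_B^n\mid W_A,S^n)=p(B)\sum_{t=1}^nH(X[t]\mid Y_B^{t-1},W_A,S^{t-1}).
\]
Each term of the sum is at most $1$ and does not increase when $B$ is enlarged.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:queue}}\label{app:queue}
By homogeneity, it suffices to achieve $R$ when $(1+\eta)\sum_Tx_T<1$ for some $\eta>0$. Let Phase $T$ last $\lceil(1+\eta)nx_T\rceil$ slots. The total is at most $n$ for large $n$.

In slot $t$ of Phase $T$, send $X[t]=f_t(Q_T)$. Here the $f_t$ are independent, uniformly random functions from the possible queue contents to the packet alphabet, and they are known to all nodes. If $S[t]\not\subseteq T$, append $X[t]$ to $Q_{T\cup S[t]}$. Each queue is complete before its own phase begins. The error analysis is a cut argument of the kind used in~\cite{ACLY}.

\subsubsection*{Decoding}
Fix $k$ with $R_k>0$. For each candidate message $w$, Receiver $k$ builds lists $Q_T(w)$ for all $T\ni k$, starting from $Q_{\{k\}}(w)=w$. Consider an entry of $Q_T$ that comes from slot $t$ of Phase $T'$.
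\begin{itemize}
\item If $k\notin T'$, then $k\in S[t]$, and the receiver uses the packet it received.
\item If $k\in T'$, it uses $f_t(Q_{T'}(w))$.
\end{itemize}
It accepts $w$ if $f_t(Q_T(w))=X[t]$ in every slot with $k\in S[t]$ that belongs to a phase $T\ni k$. The true message reproduces the true queues and is accepted.

\subsubsection*{Critical slots}
Let $\mathcal D$ be a family of sets containing $k$, with $\{k\}\in\mathcal D$. Call a slot $t$ of a phase $T\in\mathcal D$ \emph{critical} if $k\in S[t]$ or $T\cup S[t]\notin\mathcal D$. Let $\beta_T$ be the probability of this event, and let $c(\mathcal D)$ be the number of critical slots. We claim that
\begin{equation}\label{eq:cut}
\sum_{T\in\mathcal D}\mu(T\setminus k)\,\beta_T\ge1 .
\end{equation}
Consider the process $\{k\}\cup U_m$, stopped when $k$ first enters $U_m$. On average it takes $\mu(T\setminus k)$ steps from $T$. So the left side of (\ref{eq:cut}) is the mean number of steps from a set in $\mathcal D$ that either stop the process or leave $\mathcal D$. The process starts in $\mathcal D$ and stops almost surely, so there is at least one such step. This proves (\ref{eq:cut}).

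By (\ref{eq:x}) and (\ref{eq:cut}), $\E[c(\mathcal D)]\ge(1+\eta)nR_k$. The count $c(\mathcal D)$ is a sum of at most $n$ independent indicators, and the number of families does not depend on $n$. Hence, with probability tending to one, $c(\mathcal D)\ge(1+\eta/2)nR_k$ for all $\mathcal D$.

\subsubsection*{Error probability}
Fix such a state sequence, the messages, and a candidate $w\ne W_k$. Suppose that $w$ is accepted and that $\mathcal D=\{T\ni k:Q_T(w)\ne Q_T\}$. This family contains $\{k\}$.

In every critical slot of a phase $T\in\mathcal D$ we then have $f_t(Q_T(w))=f_t(Q_T)$. If $k\in S[t]$, this is the acceptance test. Otherwise, the two values are corresponding entries of $Q_{T\cup S[t]}(w)$ and $Q_{T\cup S[t]}$, and these lists agree.

Given the functions of the earlier phases, $Q_T(w)$ and $Q_T$ are fixed. When they differ, these equalities hold independently with probability $1/q$ each. So the event has probability at most $q^{-c(\mathcal D)}$. A union bound over $w$ and $\mathcal D$ bounds the conditional error probability by
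\[
q^{nR_k}\cdot2^{2^K}\cdot q^{-(1+\eta/2)nR_k},
\]
which tends to zero. Summing over $k$ and fixing a good choice of the functions $f_t$ completes the proof.\hfill$\blacksquare$

\end{document}
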